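\documentclass[11pt,a4paper,oneside]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\wto}{\rightharpoonup}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\title{\bf The chemical potential as an exact measure of the\\ anomalous $\omega\to\infty$ limit of Brans-Dicke gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent The Einstein-frame chemical potential of vacuum Brans-Dicke gravity is known to survive the limit $|\omega|\to\infty$ if the scalar field has an expansion in $1/\sqrt{|\omega|}$. We drop this assumption and allow for matter. Whenever the metrics converge and the scalar gradient is timelike, the chemical potential reproduces the rest-frame energy density of the anomalous source. If it converges pointwise, the expansion follows wherever this density is positive. For limit spacetimes without null lines, General Relativity is recovered if and only if the chemical potential tends to zero in mean square on the comoving hypersurfaces. Exact solutions show that null radiation is a true exception and that spacetime averages can miss the anomaly.
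\end{abstract}

\section{Introduction and main results}
\label{sec:intro}

In Brans-Dicke (BD) gravity \cite{BD}, Newton's constant is replaced by the inverse of a scalar field $\phi>0$. With the conventions of \cite{Wald} and $G=c=1$, the Jordan-frame action is
\be
S_{\rm BD}=\frac{1}{16\pi}\int d^4x\sqrt{-g}\left[\phi R-\frac{\omega}{\phi}\nabla_c\phi\nabla^c\phi-V(\phi)\right]+S^{(\rm m)} ,
\ee
where $\omega$ is a constant and $V$ is smooth on $(0,\infty)$. If $T_{ab}$ is the matter stress-energy tensor, the field equations are
\begin{align}
G_{ab}&=\frac{8\pi}{\phi}T_{ab}+\frac{\omega}{\phi^2}\Big(\nabla_a\phi\nabla_b\phi-\frac12g_{ab}\nabla_c\phi\nabla^c\phi\Big)+\frac{\nabla_a\nabla_b\phi-g_{ab}\Box\phi}{\phi}-\frac{V}{2\phi}g_{ab},\label{BD1}\\
\Box\phi&=\frac{8\pi T^c{}_c+\phi V'-2V}{2\omega+3}.\label{BD2}
\end{align}
Together they imply $\nabla^aT_{ab}=0$.

Solutions of these equations need not approach solutions of General Relativity (GR) with the same matter as $|\omega|\to\infty$ \cite{RB,BS,F99}. In the known examples $\phi$ tends to a constant at the rate $|\omega|^{-1/2}$ and leaves behind a minimally coupled scalar field. This mechanism was described for (electro)vacuum by Faraoni and C\^ot\'e \cite{FC}, who discard slower rates on physical grounds, and for general matter by Nguyen and Chauvineau \cite{NC}.

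The thermodynamics of scalar-tensor gravity \cite{FG,FGM} treats $\phi$ as an effective fluid whenever $\nabla_a\phi$ is timelike. In the Einstein frame, whose variables are
\be\label{EF}
\tilde g_{ab}=\phi\,g_{ab},\qquad \tilde\phi=\sqrt{\frac{|2\omega+3|}{16\pi}}\,\ln\frac{\phi}{\phi_0},
\ee
the departure from GR is described by the chemical potential \cite{FGGV}
\be\label{mu}
\tilde\mu=\sqrt{-\tilde g^{ab}\,\partial_a\tilde\phi\,\partial_b\tilde\phi}\,.
\ee
J\"arv and Karamitsos \cite{JK} have since given this description a frame-invariant form, in which GR is a state of diffusive equilibrium.

The closest earlier result is due to Gallerani, Giusti, Mentrelli and Faraoni \cite{GGMF}. They consider vacuum solutions with
\be\label{ansatz}
\phi=\phi_\infty+\frac{\Phi}{\sqrt{|\omega|}}+\mathcal O\big(|\omega|^{-\frac12-\alpha}\big),\qquad
g_{ab}=g^{(\infty)}_{ab}+\mathcal O\big(|\omega|^{-\beta}\big),\qquad \alpha,\beta>0,
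\ee
where the expansions may be differentiated twice and $\nabla_a\Phi$ is timelike, and they prove that $\lim\tilde\mu\neq0$. Here the anomaly is already contained in the hypothesis. It remains to be decided whether $\tilde\mu$ detects an anomaly that is not given in this form, and whether $\tilde\mu\to0$ forces GR. Two difficulties arise. The gradient of $\tilde\phi$ may oscillate or concentrate as $|\omega|$ grows, and its Lorentzian norm $\tilde\mu$ does not control its components.

We work in the following setting. Let $(M,g)$ be a smooth, connected, time-oriented four-dimensional spacetime. Let $(g_n,\phi_n,T_n)$ be smooth solutions of \eqref{BD1}--\eqref{BD2} on $M$, with a fixed $V$ and with couplings such that $s\,\omega_n\to+\infty$ for a fixed sign $s=\pm1$. We call the sequence \emph{admissible} if:
\begin{itemize}
\item[(H1)] $g_n\to g$ locally uniformly, and the first derivatives of $g_n$ are locally bounded, uniformly in $n$, and converge in $L^1_{\rm loc}$;
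\item[(H2)] the $T_n$ are locally bounded, uniformly in $n$, and converge as distributions to a smooth tensor $T$;
\item[(H3)] $\phi_n(x_0)\to\phi_\infty\in(0,\infty)$ at one point $x_0$, and on each compact set $\nabla\phi_n$ is timelike for large $n$.
\end{itemize}
Local $C^1$ convergence of the metrics implies (H1). Condition (H3) fixes the limiting Newton constant and ensures that the chemical potential $\tilde\mu_n$ is defined. No rate of convergence, curvature bound, or bound on the derivatives of $\phi_n$ is assumed.

The \emph{anomaly} $\A_{ab}$ of the limit is defined by
\be\label{anomaly}
G_{ab}[g]+\frac{V(\phi_\infty)}{2\phi_\infty}\,g_{ab}-\frac{8\pi}{\phi_\infty}T_{ab}=8\pi s\,\A_{ab},
\ee
so that GR is recovered exactly when $\A=0$. We set
\be
\rho:=\max\big\{|\lambda|:\ \lambda\text{ is an eigenvalue of }\A^a{}_b\big\},\qquad \mu_*:=\sqrt{2\rho/\phi_\infty}\,.
\ee
These continuous functions depend only on the limit. For a diagonalizable tensor obeying the dominant energy condition, $\rho$ is the energy density in the Landau-Lifshitz rest frame.

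\begin{theorem}\label{T1}
For every admissible sequence:
\begin{itemize}
\item[(i)] $\phi_n=\phi_n(x_0)+\mathcal O(|\omega_n|^{-1/2})$ locally uniformly, and $\A$ obeys the dominant energy condition;
\item[(ii)] for every $x\in M$ there are points $x_n\to x$ such that
\be\label{main}
\lim_{n\to\infty}\tilde\mu_n(x_n)=\mu_*(x);
\ee
\item[(iii)] for every $x$ in a dense $G_\delta$ subset of $M$, a subsequence of $\tilde\mu_n(x)$ tends to $\mu_*(x)$.
\end{itemize}
\end{theorem}

If \eqref{ansatz} holds locally uniformly, the family is admissible and $\tilde\mu$ converges locally uniformly. Then \eqref{main} gives $\lim\tilde\mu^2=-\nabla_a\Phi\nabla^a\Phi/(8\pi\phi_\infty^3)>0$, which is the theorem of \cite{GGMF}.\footnote{The value of the limit displayed in \cite{GGMF} differs from this one by a constant factor, which does not affect the conclusion drawn there.} The next statement reverses that implication and derives the expansion from the chemical potential.

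\begin{theorem}\label{T2}
Suppose that, for an admissible sequence, $\tilde\mu_n(x)$ has a finite limit at every $x\in M$. Then:
\begin{itemize}
\item[(i)] at each point, $\A_{ab}=k_ak_b-\frac12g_{ab}k_ck^c$ for a covector with $k_ck^c=-2\rho$;
\item[(ii)] on $W=\{\rho>0\}$ one can take $k_a=\nabla_a\Phi/(\sqrt{8\pi}\,\phi_\infty)$, where $\Phi$ is smooth and $\Box\Phi=0$. There are signs $\epsilon_n=\pm1$ such that, on the connected component of any $x_1\in W$,
\be\label{derived}
\phi_n=\phi_n(x_1)+\epsilon_n\frac{\Phi-\Phi(x_1)}{\sqrt{|\omega_n|}}+o\big(|\omega_n|^{-1/2}\big).
\ee
This holds locally uniformly and, after one differentiation, in $L^2_{\rm loc}$;
\item[(iii)] $\lim\tilde\mu_n=\mu_*$ almost everywhere in $M$.
\end{itemize}
\end{theorem}

To characterize the GR limit we integrate over the comoving hypersurfaces of the effective fluid. For a compact set $K$, let
\be\label{norm}
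\|\tilde\mu_n\|_K^2:=\sup_{c>0}\int_{K\cap\{\phi_n=c\}}\tilde\mu_n^2\,d\Sigma ,
\ee
where $d\Sigma$ is induced by any fixed Riemannian metric on $M$. We call the sequence \emph{dilute} if $\|\tilde\mu_n\|_K\to0$ for every $K$. The level sets have uniformly bounded volume in $K$, by \eqref{cone} below, so this holds in particular if $\tilde\mu_n\to0$ locally uniformly. A \emph{null line} is an inextendible achronal null geodesic.

\begin{theorem}\label{T3}
For every admissible sequence:
\begin{itemize}
\item[(i)] if $\A=0$, the sequence is dilute;
\item[(ii)] if the sequence is dilute, then $\A_{ab}=k_ak_b$ with $k$ null or zero. On $O=\{\A\ne0\}$ the field $k$ is hypersurface-orthogonal, and every point of $O$ lies on a null line of $(M,g)$ which stays in $O$ and is tangent to $k$. If this line is complete and $T$ obeys the null energy condition, the expansion and shear of $k$ vanish along it.
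\end{itemize}
\end{theorem}

\begin{corollary}\label{C1}
Suppose that $(M,g)$ contains no null line, or that $\A^a{}_b$ is everywhere diagonalizable. Then the limit of an admissible sequence solves the Einstein equations with matter $T$, that is $\A=0$, if and only if the sequence is dilute.
\end{corollary}

Null lines are absent, for example, from null geodesically complete spacetimes obeying the null convergence and generic conditions \cite[Props.~4.4.5 and 4.5.12]{HE}. The second alternative covers all limits in which $g$ and $T$ are homogeneous and isotropic. Our last result shows that the qualifications in these statements are needed.

\begin{theorem}\label{T4}
There are admissible sequences of vacuum solutions with $V=0$ and $\omega_n\to+\infty$ of each of the following kinds:
\begin{itemize}
\item[(a)] $g_n\to g$ in $C^1$ and $\tilde\mu_n\to0$ uniformly, but $\A$ is an expanding null dust, which is not the stress-energy tensor of any massless scalar field;
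\item[(b)] $\phi_n=1+\mathcal O(1/\omega_n)$ uniformly, and $\tilde\mu_n\to0$ almost everywhere and in $L^r_{\rm loc}$ for $1\le r<4$, but $\rho>0$ everywhere.
\end{itemize}
\end{theorem}

By (a), Corollary~\ref{C1} fails without its hypothesis, and Theorem~\ref{T2}(ii) does not extend to $\{\rho=0\}$. By (b), the $G_\delta$ set of Theorem~\ref{T1} can have measure zero, and \eqref{norm} cannot be replaced by a spacetime $L^2$ norm in Theorem~\ref{T3}.

We treat the anomaly as a weak limit, an idea taken from the study of high-frequency backreaction in GR \cite{Burnett,GW,LR}. The divergence structure of cubic expressions in the gradient of a wave is exploited in that context in \cite{HL,GT}. The additional ingredient here is the timelike gradient. It makes the comoving hypersurfaces a compact family, and the energy flux through each of them is proportional to $\tilde\mu^2$. Energy conservation carries this flux to the limit, where Perron-Frobenius theory compares it with $\rho$.

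\section{The rescaled scalar field}
\label{sec:prelim}

Throughout, $n$ is large, $C$ denotes constants independent of $n$, and $|\partial f|$ is the Euclidean norm of the coordinate gradient. Operations on fields labelled by $n$ use the metric $g_n$.

Choose $\epsilon_n=\pm1$ so that $\epsilon_n\phi_n$ increases towards the future at $x_0$. By (H3) and connectedness, the same is then true on any given compact set for large $n$. Define
\be\label{fn}
f_n=\epsilon_n\sqrt{\frac{|2\omega_n+3|}{16\pi}}\;\frac{\phi_n-\phi_n(x_0)}{\phi_\infty},\qquad
e_n=-\frac12g_n^{ab}\partial_af_n\partial_bf_n ,
\ee
and let $\Theta_n=df_n\otimes df_n+e_ng_n$ be the canonical stress-energy tensor of $f_n$. From \eqref{EF} and \eqref{mu},
\be\label{mue}
\tilde\mu_n^2=\frac{2\phi_\infty^2}{\phi_n^3}\,e_n .
\ee

Around any point take coordinates $(t,y)\in\mathbb R\times\mathbb R^3$ in which $g$ is Minkowskian at the origin and $\partial_t$ is future-directed. We call $Q_r=\{|t|<4r,\ |y|<r\}$ an \emph{adapted cylinder} if its closure lies in the chart and all vectors $\partial_t+v^i\partial_i$ with $|v|\le\frac12$ are $g$-timelike on that closure. This holds for small $r$, and these vectors are then $g_n$-timelike for large $n$. A function $f$ with $g_n$-timelike gradient that increases towards the future therefore satisfies
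\be\label{cone}
|\partial_yf|<2\,\partial_tf\quad\text{in }Q_r .
\ee

We use two consequences of \eqref{cone}. First, the level sets of $f$ are graphs $t=h(y)$ with $|dh|\le2$. A level set through a point with $|t|+2|y|<r$ is a graph over the whole ball $|y|<r$, with $|h|\le3r$. Second, let $D_r=\{|t|<r/2,\ |y|<r/2\}$. Every value of $f$ on $D_r$ lies between the averages of $f$ over the two translates $D_r\pm(3r,0)$. Subtracting these averages gives
\be\label{osc}
\osc_{D_r}f\le Cr^{-3}\int_{Q_r}|\partial f|\,d^4x\le Cr^{-1}\|\partial f\|_{L^2(Q_r)} .
\ee

We write $\wto$ for the convergence of a sequence bounded in $L^1_{\rm loc}$ against continuous test fields of compact support. It is preserved under multiplication by continuous factors that converge locally uniformly.

\begin{lemma}\label{L1}
For an admissible sequence, $\phi_n\to\phi_\infty$ and $\Box f_n\to0$ locally uniformly, and $f_n$ is bounded in $L^\infty_{\rm loc}\cap H^1_{\rm loc}$. Moreover, $\nabla^a\A_{ab}=0$ and
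\be\label{weak}
\Theta_n\wto\A,\qquad 2e_n\wto\tr\A,\qquad df_n\otimes df_n\wto B:=\A-\tfrac12(\tr\A)\,g .
\ee
\end{lemma}

\begin{proof}
Put $\psi=\ln\phi_n$. Contracting \eqref{BD1} twice with a $g_n$-null vector $\ell$ removes the potential:
\be\label{null}
(\omega_n+1)(\ell^a\partial_a\psi)^2=\ell^a\ell^b\Big(R_{ab}[g_n]-\nabla_a\nabla_b\psi-\frac{8\pi}{\phi_n}T_{n\,ab}\Big).
\ee
In an adapted cylinder, let $E_0,\dots,E_3$ be the $g_n$-orthonormal frame obtained from the coordinate basis by the Gram-Schmidt process. By (H1) this frame, its first derivatives and the Christoffel symbols $\Gamma$ are uniformly bounded. For the six null vectors $\ell=E_0\pm E_i$ we have $\sum_\ell(\ell^a\partial_a\psi)^2\ge|\partial\psi|^2/C$.

Since $\phi_n$ is not yet known to be bounded away from zero, we introduce the weight $w=\phi_n/(1+\phi_n)$. It satisfies $w\le1$, $w/\phi_n\le1$ and $|\partial w|\le w|\partial\psi|$. Let $\chi\geq0$ be a smooth cutoff and $I=\int\chi^2w|\partial\psi|^2d^4x$. Multiply \eqref{null} by $\chi^2w$, sum over $\ell$, and integrate. The Ricci tensor has the form $\partial\Gamma+\Gamma\Gamma$, so one integration by parts bounds its contribution by $C(1+\sqrt I)$. In the same way the Hessian contributes at most $C(\sqrt I+I)$. The matter term is bounded by $C$. Thus $|\omega_n+1|\,I\le C(1+I)$, and for large $n$
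\be\label{I}
I\le C/|\omega_n| .
\ee

The function $F(\phi)=2\operatorname{arsinh}\sqrt\phi$ is an increasing homeomorphism of $(0,\infty)$, and $|\partial F(\phi_n)|^2=w|\partial\psi|^2$. By \eqref{osc} and \eqref{I}, every point has a neighborhood on which the oscillation of $F(\phi_n)$ tends to zero. Any compact set is joined to $x_0$ and covered by finitely many overlapping neighborhoods of this kind, so $\phi_n\to\phi_\infty$ locally uniformly. Hence $w$ is locally bounded below, and \eqref{I} bounds $\partial f_n$ in $L^2_{\rm loc}$. Since $f_n(x_0)=0$, \eqref{osc} bounds $f_n$ locally. Equation \eqref{BD2} gives $\Box f_n=\mathcal O(|\omega_n|^{-1/2})$.

Now write \eqref{BD1} as
\[
G[g_n]+\frac{V(\phi_n)}{2\phi_n}g_n-\frac{8\pi}{\phi_n}T_n
=8\pi s\,c_n\Theta_n+\nabla d\psi+d\psi\otimes d\psi-\frac{\Box\phi_n}{\phi_n}g_n ,
\]
where $c_n=2|\omega_n|\phi_\infty^2/(|2\omega_n+3|\phi_n^2)\to1$ locally uniformly. The last three terms tend to zero as distributions, because $\partial\psi\to0$ in $L^2_{\rm loc}$ and $\Box\phi_n\to0$. The Einstein tensor is a sum of terms $\partial(a(g)\partial g)$ and $b(g)\,\partial g\,\partial g$ with smooth $a,b$, and (H1) gives $\partial g_n\to\partial g$ in $L^2_{\rm loc}$. The left-hand side therefore tends to $8\pi s\A$. As $\Theta_n$ is bounded in $L^1_{\rm loc}$, we obtain $\Theta_n\wto\A$. The other limits in \eqref{weak} follow from $\tr\Theta_n=2e_n$.

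Finally, $\nabla^aT_{n\,ab}=0$ passes to the limit, since $T_n$ converges weak-$*$ in $L^\infty_{\rm loc}$ and the connections converge in $L^1_{\rm loc}$. The Bianchi identity then gives $\nabla^a\A_{ab}=0$.
\end{proof}

The tensor $B$ is positive semidefinite, and $|\partial f_n|^2\wto\sum_aB_{aa}$ in any chart. This limit is a continuous function. Approximating the indicator function of a compact set from above, we find
\be\label{E}
\limsup_{n\to\infty}\int_K|\partial f_n|^2\,d^4x\le C\,|K|\qquad\text{for all compact }K\subset\overline{Q_r},
\ee
where $|K|$ is the coordinate volume and $C$ does not depend on $K$.

\section{Proof of Theorem~\ref{T1}}
\label{sec:T1}

The rate in (i) is the local bound on $f_n$ in Lemma~\ref{L1}. If $X,Y$ are continuous future-directed $g$-timelike fields, then $\Theta_n(X,Y)\ge0$ on each compact set for large $n$. Hence $\A(X,Y)\ge0$, and this extends to causal vectors by continuity. This proves (i).

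For (ii) we need two lemmas. Let $\mathcal C$ be the closed future cone at a point, including zero, and put $P^a{}_b=-\A^a{}_b$. The dominant energy condition says that $P\mathcal C\subset\mathcal C$. We use the following form of the Perron-Frobenius theorem \cite{Birkhoff}: if a linear map of $\mathbb R^d$ preserves a closed, convex, pointed cone with nonempty interior, its spectral radius is an eigenvalue with an eigenvector in the cone. Thus
\be\label{PF}
Pv=\rho\,v\qquad\text{for some }v\in\mathcal C\setminus\{0\}.
\ee
The first lemma is a Lorentzian version of the Collatz-Wielandt bounds.

\begin{lemma}\label{L2}
Let $N\ne0$ be a covector with $N\ge0$ on $\mathcal C$, and let $L\in\mathbb R$. If $N(PX)\le L\,N(X)$ for all $X\in\mathcal C$, then $\rho\le L$. The same holds with both of these last two inequalities reversed.
\end{lemma}

\begin{proof}
If $N(v)>0$, take $X=v$. If $N(v)=0$, the causal vectors $N^a$ and $v^a$ are orthogonal, hence null and parallel. Since $P$ is self-adjoint, $N\circ P=\rho N$, and it suffices to take any timelike $X$.
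\end{proof}

The second lemma states that the energy flux through the comoving hypersurfaces converges. As in the theory of divergence-measure fields \cite{CTZ}, the surface integral is controlled through the Gauss formula.

\begin{lemma}\label{L3}
In an adapted cylinder $Q_r$, let the graphs $t=h_n(y)$, $|y|<r$, be level sets of $f_n$, with $|h_n|\le3r$ and $h_n\to h$ uniformly. Put $N_n=dt-dh_n$ and $N=dt-dh$. Then, for every smooth vector field $X$ with compact support in $Q_r$,
\be\label{flux}
\lim_{n\to\infty}\int_{t=h_n}e_n\,N_n(X)\sqrt{-g_n}\;d^3y=\int_{t=h}N(PX)\sqrt{-g}\;d^3y .
\ee
\end{lemma}

\begin{proof}
Let $J_n^a=-\sqrt{-g_n}\,\Theta_n{}^a{}_bX^b$ and $J^a=\sqrt{-g}\,P^a{}_bX^b$, so that $J_n\wto J$. The definition of $\Theta_n$ gives $\Theta_n{}^a{}_b\,\partial_af_n=-e_n\partial_bf_n$, and on the graph $N_n$ is a multiple of $df_n$. Hence $N_n(J_n)=e_nN_n(X)\sqrt{-g_n}$, and the Gauss formula yields
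\be\label{gauss}
\int_{t=h_n}e_n\,N_n(X)\sqrt{-g_n}\;d^3y=-\int_{t>h_n}\partial_aJ_n^a\;d^4x .
\ee
Since $h$ is Lipschitz, the right-hand side of \eqref{flux} likewise equals $-\int_{t>h}\partial_aJ^a\,d^4x$.

From $\nabla_a\Theta_n{}^a{}_b=\Box f_n\,\partial_bf_n$ and (H1) we have
\be\label{div}
|\partial_aJ^a_n|\le C\big(|\partial f_n|+|\partial f_n|^2\big).
\ee
So $\partial_aJ_n^a$ is bounded in $L^1$. It converges to $\partial_aJ^a$ as a distribution, and therefore $\partial_aJ_n^a\wto\partial_aJ^a$.

Let $\eta_\delta$ be continuous with values in $[0,1]$, equal to $0$ for $t\le h-\delta$ and to $1$ for $t\ge h+\delta$. For large $n$, the indicator functions of $\{t>h_n\}$ and $\{t>h\}$ differ from $\eta_\delta$ only in the layer $|t-h|\le\delta$, whose volume is $\mathcal O(\delta)$. Testing against $\eta_\delta$, and using \eqref{E} and \eqref{div} in the layer, we get
\[
\limsup_{n\to\infty}\Big|\int_{t>h_n}\partial_aJ_n^a\,d^4x-\int_{t>h}\partial_aJ^a\,d^4x\Big|\le C\delta .
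\]
Letting $\delta\to0$ proves \eqref{flux}.
\end{proof}

Fix $x$ and an adapted cylinder $Q_r$ centered at $x$. Let $\Sigma_n=\{t=h_n(y)\}$ be the level set of $f_n$ through $x$ in $Q_r$. We claim that
\be\label{sandwich}
\limsup_{n\to\infty}\ \inf_{\Sigma_n}e_n\ \le\ \rho(x)\ \le\ \liminf_{n\to\infty}\ \sup_{\Sigma_n}e_n .
\ee
Suppose that $e_n\le L$ on $\Sigma_n$ along a subsequence. By the Arzel\`a-Ascoli theorem we may assume that $h_n\to h$ uniformly, and then $dh_n\to dh$ weak-$*$ in $L^\infty$. Take $X=\chi X_0$, where $\chi\ge0$ is a cutoff and $X_0$ has constant rational components and is future-directed timelike on the support of $\chi$. Then $N_n(X)\ge0$ for large $n$. We pass to the limit in the integrals of $N_n(X)$ and $(L-e_n)N_n(X)$, using Lemma~\ref{L3}, and obtain
\[
\int_{t=h}N(X)\sqrt{-g}\,d^3y\ge0,\qquad \int_{t=h}\big[L\,N(X)-N(PX)\big]\sqrt{-g}\,d^3y\ge0 .
\]
The cutoff is arbitrary, and the allowed $X_0$ form a countable dense subset of each cone. So, at almost every point of the graph of $h$, we have $N\ge0$ and $N\circ P\le LN$ on $\mathcal C$. Also $N(\partial_t)=1$. Lemma~\ref{L2} gives $\rho\le L$ almost everywhere on the graph, and $\rho(x)\le L$ follows by continuity. This proves the second inequality in \eqref{sandwich}. The first follows in the same way from the assumption $e_n\ge L$.

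Since $\Sigma_n$ is connected, $e_n(\Sigma_n)$ is an interval, and by \eqref{sandwich} its distance from $\rho(x)$ tends to zero. This holds for every small $r$. Letting $r$ decrease sufficiently slowly with $n$, we find $x_n\to x$ with $e_n(x_n)\to\rho(x)$. By \eqref{mue}, this is (ii).

For (iii), consider the sets
\[
U_j=\bigcup_{n\ge j}\big\{x:\ e_n(x)>0,\ |\tilde\mu_n(x)-\mu_*(x)|<1/j\big\}.
\]
They are open, and they are dense by (ii) and the continuity of $\mu_*$. By Baire's theorem $\bigcap_jU_j$ is a dense $G_\delta$ set, and it has the required property. \qed

\section{Proof of Theorem~\ref{T2}}
\label{sec:T2}

Spacetime averages of $e_n$ tend to those of $\frac12\tr\A$, whereas Theorem~\ref{T1} relates $e_n$ to $\rho$. Agreement of these two quantities fixes the algebraic form of the anomaly.

\begin{lemma}\label{L4}
At a point where $\tr\A=2\rho$, and in particular where $\rho=0$, one has $B=k\otimes k$ and $\A=k\otimes k+\rho g$, with $k_ck^c=-2\rho$.
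\end{lemma}

\begin{proof}
If $\rho=0$, all eigenvalues vanish and so does the trace. Assume now that $\tr\A=2\rho$. Then $B=\A-\rho g$, $\tr B=-2\rho$, and \eqref{PF} gives $B_{ab}v^b=-2\rho\,v_a$. Recall that $B$ is positive semidefinite, so $B(Y,Y)=0$ implies $B(Y,\cdot)=0$.

If $v$ is timelike and normalized, then $B(v,v)=2\rho$. The trace of $B$ on $v^\perp$ is therefore zero. Thus $B$ annihilates $v^\perp$ and $B_{ab}=2\rho\,v_av_b$.

If $v$ is null, then $B(v,v)=0$, so $B(v,\cdot)=0$ and $\rho=0$. In a null frame containing $v$, with spacelike legs $E_1,E_2$, the condition $\tr B=0$ becomes $B(E_1,E_1)+B(E_2,E_2)=0$. Again $B$ annihilates $v^\perp$, so it is a nonnegative multiple of $v_av_b$.
\end{proof}

By hypothesis and \eqref{mue}, the continuous functions $e_n$ converge pointwise. Let $U$ be a nonempty open set and $\varepsilon>0$. The relatively closed sets
\[
\{x\in U:\ |e_n(x)-e_m(x)|\le\varepsilon\ \text{ for all }n,m\ge j\},\qquad j=1,2,\dots,
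\]
cover $U$, so one of them has interior points. Hence there are a nonempty open set $U'\subset U$ and a constant $c$ such that $|e_n-c|\le2\varepsilon$ on $U'$ for all large $n$. On $U'$, Theorem~\ref{T1}(ii) gives $|\rho-c|\le2\varepsilon$, and \eqref{weak} gives $|\frac12\tr\A-c|\le2\varepsilon$. Since $U$ and $\varepsilon$ are arbitrary, continuity implies $\tr\A=2\rho$ on $M$. Lemma~\ref{L4} proves (i).

On $W$ the covector $k$ is timelike. We fix its sign by requiring it to be positive on future-directed vectors. It is then smooth, since $k=B(X,\cdot)/\sqrt{B(X,X)}$ for any future-directed timelike $X$.

By \eqref{osc} and \eqref{E}, $\limsup_n\osc_{D_r}f_n\le Cr$ around every point. The Arzel\`a-Ascoli argument and Lemma~\ref{L1} then show that every subsequence of $f_n$ has a further subsequence converging to some $f$, locally uniformly and weakly in $H^1_{\rm loc}$. The limit satisfies $\Box f=0$ weakly. For a test function $\chi$, the usual integration by parts for this null form gives
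\begin{align*}
\int\chi\,\nabla_af_n\nabla^af_n\,d{\rm vol}_{g_n}&=-\int f_n\big(\nabla_a\chi\nabla^af_n+\chi\,\Box f_n\big)\,d{\rm vol}_{g_n}\\
&\longrightarrow-\int f\,\nabla_a\chi\nabla^af\,d{\rm vol}_g=\int\chi\,\nabla_af\nabla^af\,d{\rm vol}_g .
\end{align*}
Comparison with \eqref{weak} shows that $\nabla_af\nabla^af=k_ak^a$ almost everywhere.

If $Y$ is a smooth field on $W$ with $k(Y)=0$, then $(Yf_n)^2\wto B(Y,Y)=0$, so $Yf=0$. Thus $df=\lambda k$ on $W$, and $\lambda^2=1$ by the previous paragraph. The functions $f_n$ increase towards the future, so $\lambda\ge0$. Therefore $df=k$, and $f$ is smooth on $W$.

It follows that $|\partial f_n|^2\wto|\partial f|^2$ on $W$, so the gradients converge strongly in $L^2_{\rm loc}(W)$. On the component of $x_1$, the function $f-f(x_1)$ is determined by $k$ and does not depend on the subsequence. The whole sequence $f_n-f_n(x_1)$ therefore converges to it. With $\Phi=\sqrt{8\pi}\,\phi_\infty f$, definition \eqref{fn} gives \eqref{derived}, which proves (ii).

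Strong convergence also gives $e_n\to\rho$ in $L^1_{\rm loc}(W)$. On a compact set $K\subset\{\rho=0\}$, the relations $e_n\ge0$ and $e_n\wto\rho$ give $\int_Ke_n\to0$. The pointwise limit of $e_n$ is thus $\rho$ almost everywhere, which is (iii). \qed

\section{Proof of Theorem~\ref{T3} and Corollary~\ref{C1}}
\label{sec:T3}

If $\A=0$, then $B=0$ and $\partial f_n\to0$ in $L^2_{\rm loc}$. In an adapted cylinder take $X=\chi\,\partial_t$, with a cutoff $\chi\ge0$. The Gauss formula on $\{f_n>c\}$, as in \eqref{gauss}, and the bound \eqref{div} give
\[
\sup_c\int_{f_n=c}\chi\,e_n\sqrt{-g_n}\;d^3y\le C\int_{Q_r}\big(|\partial f_n|+|\partial f_n|^2\big)d^4x\longrightarrow0 .
\]
By \eqref{cone}, $d\Sigma$ is comparable to $d^3y$ on the level sets. A finite covering of $K$ proves (i).

Now suppose that the sequence is dilute. Fix $x$, and let $S_n$ be the level set of $f_n$ through $x$ in all of $M$. Pass to a subsequence that converges to a closed set $S\ni x$ in the sense of Kuratowski. This means that each point of $S$ is a limit of points $z_n\in S_n$, and that every cluster point of any sequence $z_n\in S_n$ belongs to $S$. Such a subsequence exists in any separable metric space.

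\emph{The set $S$ is achronal.} Suppose that a $g$-timelike curve joins two points of $S$. For large $n$, a small deformation of it is $g_n$-timelike, stays in a fixed compact set, and joins two points of $S_n$. This is impossible, because $f_n$ is strictly monotone along it.

\emph{The anomaly is null dust.} In an adapted cylinder centered at a point of $S$, the sets $S_n$ are graphs of uniformly Lipschitz functions $h_n$. Every uniform subsequential limit has graph $S\cap Q_r$, so $h_n$ converges to the function $h$ with this graph. The left-hand side of \eqref{flux} vanishes because the sequence is dilute. Hence
\be\label{noflux}
N\circ P=0\quad\text{almost everywhere on }S .
\ee
As in Sec.~\ref{sec:T1}, $N\ge0$ on $\mathcal C$ almost everywhere. Lemma~\ref{L2} with $L=0$ and continuity give $\rho(x)=0$. Since $x$ was arbitrary, Lemma~\ref{L4} shows that $\A=k\otimes k$ on $M$, with $k$ null or zero. On $O$ we take $k^a$ future-directed, and it is smooth there.

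\emph{The set $S\cap O$ is a smooth null hypersurface.} Let $x\in O$. On $S\cap O$, \eqref{noflux} says that $N_ak^a=0$, so the causal covector $N$ is parallel to $k$. This means that
\[
\partial_ih(y)=-\frac{k_i}{k_t}\big(h(y),y\big)
\]
almost everywhere. The right-hand side is continuous, so $h$ is $C^1$ there, and then smooth by iteration. Thus every point of $O$ lies on a smooth hypersurface with normal $k$, and $k$ is hypersurface-orthogonal. The generators of $S\cap O$ are null geodesics tangent to $k$.

\emph{The generators never leave $S\cap O$.} Let $\gamma$ be the inextendible affinely parametrized geodesic with $\gamma(0)=x$ and $\dot\gamma(0)=k$. Let $\mathcal I\ni0$ be the largest interval on which $\gamma$ lies in $S\cap O$ and is tangent to $k$. It is open by the previous step. On $\mathcal I$ write $k=\kappa\dot\gamma$ with $\kappa>0$, and let $\theta$ and $\sigma_{ab}$ be the expansion and shear of $S\cap O$ with respect to $\dot\gamma$. Then $k^b\nabla_bk^a=\dot\kappa\,k^a$ and $\nabla_ak^a=\dot\kappa+\kappa\theta$. The conservation law $\nabla_a(k^ak^b)=0$ and the Raychaudhuri equation \cite{Wald} read
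\be\label{ray}
2\dot\kappa=-\theta\kappa,\qquad \dot\theta=-\tfrac12\theta^2-\sigma_{ab}\sigma^{ab}-R_{ab}\dot\gamma^a\dot\gamma^b .
\ee
Suppose that $\lambda_1=\sup\mathcal I$ belongs to the domain of $\gamma$. The second equation bounds $\theta$ from above on $[0,\lambda_1)$, and the first then bounds $\kappa$ away from zero. By continuity, $\A$ is a nonzero multiple of $\dot\gamma\otimes\dot\gamma$ at $\gamma(\lambda_1)$. Since $S$ is closed, $\lambda_1\in\mathcal I$, a contradiction. Reversing the parameter treats the other endpoint. So $\gamma$ lies entirely in the achronal set $S\cap O$, and it is a null line.

Along $\gamma$, \eqref{anomaly} gives $R_{ab}\dot\gamma^a\dot\gamma^b=8\pi T_{ab}\dot\gamma^a\dot\gamma^b/\phi_\infty$. If this is nonnegative and $\gamma$ is complete, then $\dot\theta\le-\theta^2/2$ on the whole real line. A nonzero value of $\theta$ would lead to a divergence at finite parameter in one of the two directions. Hence $\theta=0$, and \eqref{ray} gives $\sigma_{ab}=0$. This proves (ii).

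Corollary~\ref{C1} follows at once. Without null lines $O$ is empty, and the nilpotent map $k^ak_b$ is diagonalizable only when it vanishes. \qed

\section{Proof of Theorem~\ref{T4}}
\label{sec:T4}

For $\omega>-3/2$, $V=0$ and $T=0$, the map \eqref{EF} with $\phi_0=1$ makes the BD equations equivalent to $\tilde R_{ab}=8\pi\,\partial_a\tilde\phi\,\partial_b\tilde\phi$ and $\tilde\Box\tilde\phi=0$ \cite{FC}. We use the plane-symmetric reduction of this system due to Tabensky and Taub \cite{TT}. On $1\le u,v\le2$, with $t=(u+v)/2$, let
\be\label{plane}
\tilde g=-t^{-1/2}e^{2\nu(u,v)}\,du\,dv+t\,(dy^2+dz^2).
\ee
The nonzero Ricci components are
\be\label{ricci}
\tilde R_{uu}=\nu_u/t,\qquad \tilde R_{vv}=\nu_v/t,\qquad \tilde R_{uv}=-2\nu_{uv}.
\ee
With $p=\sqrt t\,\partial_u\tilde\phi$ and $q=\sqrt t\,\partial_v\tilde\phi$, the field equations reduce to
\be\label{pq}
p_v=-\frac{q}{4t},\qquad q_u=-\frac{p}{4t},\qquad \nu_u=8\pi p^2,\qquad \nu_v=8\pi q^2 .
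\ee
The first two equations imply the integrability conditions for $\tilde\phi$ and $\nu$, both of which we set to zero at $u=v=1$. The gradient is timelike when $pq>0$, and
\be\label{mupq}
\tilde\mu^2=4\,t^{-1/2}e^{-2\nu}\,pq .
\ee

Take smooth functions $a,b\ge0$ on $[1,2]$ and a constant $\delta>0$. We solve \eqref{pq} by setting $p=a(u)+\hat p$ and $q=b(v)+\hat q$, where
\[
\hat p=\delta+\int_v^2\frac{b+\hat q}{4t}\,dv',\qquad \hat q=\delta+\int_u^2\frac{a+\hat p}{4t}\,du' .
\]
Since $t\ge1$, the right-hand sides define a contraction in the uniform norm. This map preserves the bounds
\be\label{bounds}
\delta\le\hat p,\ \hat q\le2m(u),\qquad m(u):=\delta+\int_1^2b+\int_u^2a ,
\ee
because $m$ is nonincreasing. Its fixed point is smooth, being the solution of a linear characteristic problem with smooth data. It satisfies $pq>0$ and $|\tilde\phi|\le Cm(1)$.

Put $\alpha(u)=\int_1^ua^2$, $\beta(v)=\int_1^vb^2$ and $\zeta=\nu-8\pi(\alpha+\beta)$. Then
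\be\label{zeta}
\zeta_u=8\pi(2a\hat p+\hat p^2),\qquad \zeta_v=8\pi(2b\hat q+\hat q^2),
\ee
so that $\sup|\zeta|+\|\partial\zeta\|_{L^1}\le Cm(1)^2$. In the coordinates $\xi=\int_1^ue^{16\pi\alpha}$ and $\eta=\int_1^ve^{16\pi\beta}$, the metric is
\be\label{plane2}
\tilde g=-t^{-1/2}e^{2\zeta}\,d\xi\,d\eta+t\,(dy^2+dz^2).
\ee
We regard all these solutions as fields on the fixed manifold $M=\{0<\xi,\eta<1\}\times\mathbb R^2$. In both examples $\alpha$ and $\beta$ will converge uniformly to smooth functions. The Jacobians of the coordinate changes are then bounded above and below, and $t(\xi,\eta)$ converges in $C^1$.

Let $\vartheta\ge0$ be smooth and supported in $(0,1)$, with $\int\vartheta^2=1$ and hence $\int\vartheta\le1$. Given heights $H_j\ge1$, take
\be
a(u)=\sum_{j=0}^{n-1}H_j\,\vartheta\big(nH_j^2(u-1-j/n)\big).
\ee
The pulses have disjoint supports. The $j$-th one has width at most $1/(nH_j^2)$. It contributes $1/n$ to $\int a^2$ and at most $1/(nH_j)$ to $\int a$. In particular, $\alpha\to u-1$ uniformly.

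\emph{Part (a).} Choose $b=0$, $H_j=n2^j$, $\delta=n^{-2}2^{-n}$ and $\omega_n=n^44^n$. Summing the geometric series gives $m\le3/n^2$ everywhere and $m\le3/(nH_j)$ on the $j$-th pulse. Hence $am\le C/n$. By \eqref{mupq}--\eqref{zeta}, $\tilde\mu_n\to0$ uniformly and $\zeta\to0$ in $C^1$. Also $|\partial\tilde\phi|\le Cn2^n$, so $\phi_n\to1$ in $C^1$. The Jordan-frame metrics therefore converge in $C^1$ to \eqref{plane} with $\nu=8\pi(u-1)$. By \eqref{ricci},
\[
\A=k\otimes k,\qquad k=t^{-1/2}du .
\]
This null dust is expanding, since the transverse area element is $t\,dy\,dz$. A massless scalar field with stress-energy tensor $\A$ would have gradient $\pm k$. This is impossible because $dk\ne0$.

\emph{Part (b).} Choose $b=a$, $H_j=n$, $\delta=1/n$ and $\omega_n=n^2$. Now $m\le3/n$ and $a\le Cn$. Thus $\zeta\to0$ uniformly and $\ln\phi_n=\mathcal O(n^{-2})=\mathcal O(1/\omega_n)$. Both $\partial\zeta$ and $\partial\ln\phi_n=\mathcal O\big((p+q)/n\big)$ are uniformly bounded and tend to zero in $L^1_{\rm loc}$. The sequence is therefore admissible, and its limit is \eqref{plane} with $\nu=8\pi(u+v-2)$. By \eqref{ricci},
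\[
\A=\frac{du\otimes du+dv\otimes dv}{t},\qquad \rho=2\,t^{-1/2}e^{-2\nu}>0 .
\]
On the other hand, $\tilde\mu_n^2\le C\big(a(u)+6/n\big)\big(a(v)+6/n\big)$. The support of $a$ has measure at most $n^{-2}$, which is summable. The Borel-Cantelli lemma, applied in the coordinates $(\xi,\eta)$, gives $\tilde\mu_n\to0$ almost everywhere. Finally, $\int a^{r/2}\le Cn^{r/2-2}\to0$ for $r<4$, so $\tilde\mu_n\to0$ in $L^r_{\rm loc}$. \qed

\section{Consequences for the Jordan-frame temperature}
\label{sec:JF}

In the Jordan frame, the product of the effective thermal conductivity and temperature is \cite{FG,FGM}
\be
\K\T=\frac{\sqrt{-\nabla_a\phi\nabla^a\phi}}{8\pi\phi},\qquad\text{so that}\qquad
\tilde\mu^2=\frac{4\pi|2\omega+3|}{\phi}\,(\K\T)^2 .
\ee
It was observed in \cite{GGMF} that $\K\T\to0$ under \eqref{ansatz}, although the limit is anomalous. Lemma~\ref{L1} shows that $\K\T$ tends to zero in $L^2_{\rm loc}$ for every admissible sequence, so this limit carries no information on the anomaly.

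The information lies in the rate of cooling. By Theorem~\ref{T1}, each point $x$ is a limit of points $x_n$ at which
\be
4\pi|\omega_n|\,(\K\T)_n^2(x_n)\longrightarrow\rho(x).
\ee
Under either hypothesis of Corollary~\ref{C1}, and with the norm \eqref{norm},
\be
\A=0\quad\Longleftrightarrow\quad \|(\K\T)_n\|_K=o\big(|\omega_n|^{-1/2}\big)\ \text{ for every compact }K .
\ee
The two frames thus give the same criterion for the GR limit. The rate at which $\phi$ itself approaches a constant gives no such criterion. By Theorem~\ref{T4}(b), even the textbook behavior $\phi=\phi_\infty+\mathcal O(1/\omega)$ \cite{Weinberg} is compatible with an anomaly if it is not also imposed on the derivatives.

\section{Conclusions}

The link between the chemical potential and the anomalous limit of BD gravity requires neither an asymptotic expansion nor the absence of matter. For every admissible sequence, $\frac12\phi_\infty\tilde\mu^2$ approaches the rest-frame energy density of the anomaly along suitable sequences of points. When $\tilde\mu$ converges pointwise, the $1/\sqrt{|\omega|}$ expansion and the remnant scalar field follow wherever that density is positive. The only anomaly compatible with the vanishing of $\tilde\mu$ on comoving hypersurfaces is null dust travelling along null lines. In their absence, this vanishing is necessary and sufficient for the GR limit.

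These results assume a smooth limit metric and, like the thermodynamic formalism itself, a timelike scalar gradient. We have shown that the null exception occurs, but we have not determined which null dust spacetimes arise in this way.

\end{document}
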